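\documentclass[oneside,reqno,11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hp}{h^{\mathrm{pol}}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Entropy of twist and cotwist functors]{An exact formula for the categorical entropy of twist and cotwist functors}
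\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the categorical entropy of the twist along an arbitrary spherical functor in terms of its cotwist, for all values of the parameter.
This replaces the upper and lower bounds of Kim by an equality and removes both hypotheses attached to them.
We also determine the polynomial entropy away from the critical values of the parameter, and find its exact range in the critical case.
In characteristic zero, if the target is indecomposable and of finite type and the cotwist has finite order up to shift, we obtain the complexity of the iterates up to a bounded factor.
As an application, the Gromov--Yomdin type equality holds for the twist if and only if it holds for the cotwist.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Topological entropy records how fast the iterates of a continuous map separate points.
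For an exact endofunctor $\Phi$ of a triangulated category with a split-generator $G$, one asks instead how many shifted copies of $G$ are needed to build $\Phi^nG$.
Counting $G[m]$ with weight $e^{mt}$ gives the complexity $\delta_t(G,\Phi^nG)$.
Its exponential growth rate is the {\em categorical entropy} $h_t(\Phi)$ of Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK}, and the next term of its asymptotics is the {\em polynomial entropy} $\hp_t(\Phi)$ of Fan--Fu--Ouchi \cite{FFO}.

A spherical functor $S:\cC\to\cD$ with right adjoint $R$ produces two autoequivalences, the twist $T_S$ of $\cD$ and the cotwist $C_S$ of $\cC$ \cite{AL2}.
Every autoequivalence is a twist \cite{Seg}, and the cotwist is often much simpler than the twist.
One would therefore like to read off the entropy of $T_S$ from that of $C_S$.
Let $\cD_S\subset\cD$ and $\cC_R\subset\cC$ be the thick subcategories generated by the images of $S$ and $R$.
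We call $S$ (resp. $R$) {\em dense} if $\cD_S=\cD$ (resp. $\cC_R=\cC$).
Kim proved the following bounds.

\begin{thm}[\cite{Kim}, Theorems 1.6 and 1.7]\label{thm:kim}
If $R$ is dense, then
\[
h_t(C_S[2])\leq h_t(T_S)\leq\max\{0,h_t(C_S[2])\}.
\]
If $\Ker SR\neq0$, then $h_t(T_S)\geq0$.\footnote{The second assertion needs a mild finiteness condition on $\cD$; see Remark \ref{rmk:unbounded}.}
\end{thm}

This contains the results of Ouchi \cite{Ouc} and Fan \cite{Fan} on the twist along a spherical object or a $\mathbb{P}$-object $E$, where the kernel condition reads $E^\perp\neq0$.
It was applied to products of two twists in \cite{BK}.
It gives no comparison when $R$ is not dense, leaves a gap when $h_t(C_S[2])<0$ and $\Ker SR=0$, and does not address the polynomial entropy.

More is known for special twists.
Bayer \cite[Appendix]{Ouc} checked $E^\perp\neq0$ for many spherical objects on K3 surfaces.
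Fan--Fu--Ouchi \cite[Proposition 6.13]{FFO} estimated the polynomial entropy of the twist along a spherical object, again using $E^\perp\neq0$ for $t>0$.
On a K3 surface, Fan obtained the shifting numbers of such a twist and the value $\hp_0=1$ without that condition; see the account in \cite[Section 1 and Corollary 3.5]{Wan}.
Ciborski \cite{Cib} computed both entropies for twists along exceptional cycles over gentle algebras.
Twists and cotwists are also compared in the work of Kuznetsov--Perry on Serre dimensions \cite{KP}.
For a general endofunctor with an invariant subcategory, Bae--Choa--Jeong--Karabas--Lee \cite{BCJKL} bound the entropy from below by that on the quotient, and from above by the maximum of those on the subcategory and on the quotient.

\subsection{Results}

The twist and the shifted cotwist have a common part, which lives on $\cC_R$.
Put
\[
g_t=h_t(C_S[2]|_{\cC_R}),\qquad p_t=\hp_t(C_S[2]|_{\cC_R}).
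\]
If $R$ is dense, these are just the entropies of $C_S[2]$.
We call a triangulated category {\em bounded} if any two objects $E,F$ satisfy $\Hom(E,F[m])=0$ for $|m|\gg0$.
Categories of finite type are bounded.
Recall also that the entropy of an identity functor is either $0$ or $-\infty$.

\begin{thm}[Entropy]\label{thm:A}
For every spherical functor $S:\cC\to\cD$ and every $t\in\mathbb{R}$,
\[
h_t(T_S)=\max\{g_t,\,h_t(\Id_{\cD/\cD_S})\},\qquad
h_t(C_S[2])=\max\{g_t,\,2t+h_t(\Id_{\cC/\cC_R})\}.
\]
In particular $h_0(T_S)=h_0(C_S)$.
If $\cD$ is bounded, then
\[
h_t(T_S)=
\begin{cases}
g_t & (\text{if $S$ is dense}),\\
\max\{g_t,0\} & (\text{otherwise}).
\end{cases}
\]
Likewise, if $\cC$ is bounded, then $h_t(C_S[2])$ equals $g_t$ if $R$ is dense and $\max\{g_t,2t\}$ otherwise.
\end{thm}

Thus, for bounded $\cD$ and dense $R$, one of the two bounds in Theorem \ref{thm:kim} is attained for all $t$ at once, and the density of $S$ decides which.
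The kernel does not decide it.
Proposition \ref{prop:kernel} gives an example of finite type with $\Ker SR=0$ and $h_t(T_S)=0>h_t(C_S[2])$ for $t>0$.

\begin{thm}[Polynomial entropy]\label{thm:B}
Let $S:\cC\to\cD$ be a spherical functor and suppose that $h_t(T_S)\neq-\infty$.
\begin{itemize}
\item[(1)] If $h_t(\Id_{\cD/\cD_S})=-\infty$, for instance if $S$ is dense, then $\hp_t(T_S)=p_t$.
\item[(2)] If $h_t(\Id_{\cD/\cD_S})=0$, or if $\cD$ is bounded and $S$ is not dense, then
\[
\hp_t(T_S)=
\begin{cases}
p_t & (\text{if } g_t>0),\\
0 & (\text{if } g_t<0),
\end{cases}
\qquad p_t\leq\hp_t(T_S)\leq p_t+1\quad(\text{if } g_t=0).
\]
\end{itemize}
The same holds with $C_S,\cC,\cC_R,R,g_t-2t$ in place of $T_S,\cD,\cD_S,S,g_t$.
In particular, $\hp_0(T_S)$ and $\hp_0(C_S)$ differ by at most $1$, and they agree if $h_0(T_S)>0$.
\end{thm}

One might expect only the values $p_t$ and $p_t+1$ in the {\em critical case} $g_t=0$.
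In fact the whole interval occurs.

\begin{prop}\label{prop:range}
For all real numbers $0\leq p\leq p'\leq p+1$ there is a spherical functor between bounded categories such that $R$ is dense, $h_0(T_S)=0$, $\hp_0(C_S)=p$ and $\hp_0(T_S)=p'$.
\end{prop}

For categories of finite type we can say more about the critical case.
We write $x_n\lesssim y_n$ if $x_n\leq My_n$ for all $n\geq1$ and some $M$ independent of $n$, and $x_n\asymp y_n$ if also $y_n\lesssim x_n$.

\begin{thm}[Linear growth]\label{thm:C}
Let $\cD$ be indecomposable and of finite type with split-generator $G$, and let $S:\cC\to\cD$ be a spherical functor which is not dense.
\begin{itemize}
\item[(1)] If $g_t\neq0$ for some $t$, then $\delta_0(G,T_S^nG)\gtrsim n$.
If moreover $g_0=p_0=0$, then $\hp_0(T_S)=1$.
\item[(2)] Suppose that $(C_S[2])^qF\cong F[s]$ for a split-generator $F$ of $\cC_R$ and integers $q\geq1$ and $s$.
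If $s=0$, suppose also that the base field has characteristic zero.
Then for every $t$
\[
\delta_t(G,T_S^nG)\asymp\sum_{i=0}^n e^{ist/q}.
\]
\end{itemize}
\end{thm}

The case $s=0$ is the delicate one, because $h_t(T_S)$ then vanishes identically.
It rests on the Skolem--Mahler--Lech theorem, and it fails if $\cD$ is merely bounded (Remark \ref{rmk:sublinear}).
We do not know whether $\delta_0(G,T_S^nG)\gtrsim n$ still holds in Theorem \ref{thm:C} when neither (1) nor (2) applies.

For the twists considered by Ouchi and Fan we obtain a complete answer over any field.

\begin{cor}\label{cor:objects}
Let $\cD$ be the perfect derived category of a smooth proper dg algebra.
Let $T$ be the twist along a $d$-spherical object and $s=1-d$, or the twist along a $\mathbb{P}^d$-object and $s=-2d$, where $d\geq1$.
Then $\delta_t(G,T^nG)\asymp\sum_{i=0}^ne^{ist}$ for every $t$.
Hence
\[
h_t(T)=\max\{0,st\},\qquad
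\hp_t(T)=
\begin{cases}
1 & (\text{if } st=0),\\
0 & (\text{if } st\neq0).
\end{cases}
\]
\end{cor}

The entropy of orthogonally spherical twists is found in the same way (Proposition \ref{prop:orth}).

Finally, consider the Gromov--Yomdin type equality $h_0(\Phi)=\log\rho([\Phi])$ proposed by Kikuta--Takahashi \cite{KT}, where $\rho([\Phi])$ is the spectral radius on the numerical Grothendieck group.
Kim \cite[Proposition 1.9]{Kim} transfers the inequality $\leq$ from $C_S$ to $T_S$, assuming that $R$ is dense and that $[S]$ does not kill some leading eigenvector.
Neither assumption is needed.

\begin{cor}\label{cor:GY}
Let $S:\cC\to\cD$ be a spherical functor between categories of finite type whose numerical Grothendieck groups have finite rank.
Then
\[
h_0(T_S)-\log\rho([T_S])=h_0(C_S)-\log\rho([C_S]).
\]
\end{cor}

\subsection{Structure of the paper}

Section \ref{sec2} fixes the notation.
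Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec3}, Theorem \ref{thm:C} in Section \ref{sec4} and Corollary \ref{cor:GY} in Section \ref{sec5}.
Section \ref{sec6} contains the examples, including the proofs of Corollary \ref{cor:objects} and Proposition \ref{prop:range}.

\subsection{Conventions}

We work over a field $\FF$.
Spherical functors are nonzero, and they and their twists are given on dg enhancements.
Their source and target are idempotent complete, and the target has a split-generator.
The source is required to have one only in statements about the entropy of $C_S$ on all of $\cC$.
We write $\gen{E}$ for the thick subcategory generated by $E$, and $\Hom^*(E,F)=\bigoplus_m\Hom(E,F[m])$.
A category is of {\em finite type} if all these spaces are finite dimensional.
It is {\em indecomposable} if it is not the direct sum of two nonzero triangulated subcategories.
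The constants in $\lesssim$ may depend on $t$ and on the objects involved.

\section{Preliminaries}\label{sec2}

\subsection{Categorical entropy}

A {\em cone decomposition} of $X$ with components $E_1,\dots,E_k$ is a sequence of exact triangles $X_{i-1}\to X_i\to E_i\to X_{i-1}[1]$ with $X_0=0$ and $X_k\cong X$.

\begin{dfn}[\cite{DHKK},\cite{FFO}]
For $F\in\gen{E}$, the {\em complexity} $\delta_t(E,F)$ is the infimum of $\sum_ie^{m_it}$ over all cone decompositions of objects $F\oplus F'$ with components $E[m_1],\dots,E[m_k]$, where $k\geq0$.
For an exact endofunctor $\Phi$ of $\gen{G}$, put
\[
h_t(\Phi)=\lim_{n\to\infty}\frac{\log\delta_t(G,\Phi^nG)}{n},\qquad
\hp_t(\Phi)=\limsup_{n\to\infty}\frac{\log\delta_t(G,\Phi^nG)-nh_t(\Phi)}{\log n},
\]
the latter being defined when $h_t(\Phi)\neq-\infty$.
\end{dfn}

By \cite[Proposition 2.3]{DHKK}, we have $\delta_t(E,E'')\leq\delta_t(E,E')\delta_t(E',E'')$, and exact functors do not increase $\delta_t$.
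Hence, if $\Psi$ is exact, $\Phi$ preserves $\gen{E}$, $F\in\gen{E}$ and $\Psi E\in\gen{E'}$, then
\begin{equation}\label{eq:basic}
\delta_t(E',\Psi\Phi^nF)\leq\delta_t(E',\Psi E)\,\delta_t(E,\Phi^nE)\,\delta_t(E,F)\lesssim\delta_t(E,\Phi^nE).
\end{equation}
In particular, the sequence $\delta_t(G,\Phi^nG)$ is independent of the split-generator up to $\asymp$.
It is submultiplicative, so Fekete's lemma gives $\delta_t(G,\Phi^nG)\geq e^{nh_t(\Phi)}$ and $\hp_t(\Phi)\geq0$.
The number $x=\delta_t(G,G)$ satisfies $x\leq1$ and $x\leq x^2$.
Thus it is $1$ or $0$, according as $h_t(\Id)$ is $0$ or $-\infty$.
In a direct sum of two categories, the complexity lies between the maximum and the sum of the complexities in the two factors.

\begin{dfn}
A {\em $t$-seminorm} is a function $\mu$ from isomorphism classes of objects to $[0,\infty)$ such that $\mu(0)=0$, $\mu(X[1])=e^t\mu(X)$, $\mu(X)\leq\mu(X\oplus Y)$, and $\mu(X)\leq\mu(X')+\mu(X'')$ for every exact triangle $X'\to X\to X''\to X'[1]$.
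\end{dfn}

Every $t$-seminorm satisfies
\begin{equation}\label{eq:seminorm}
\mu(F)\leq\delta_t(E,F)\,\mu(E)\qquad(F\in\gen{E}).
\end{equation}
The function $\delta_t(G,-)$ is a $t$-seminorm by \cite[Lemma 3.1]{Kim}.
In a category of finite type, so is
\[
\epsilon_t(G,-)=\sum_{m\in\mathbb{Z}}\dim\Hom(G,-[m])\,e^{-mt}.
\]

\subsection{Spherical functors}

Let $S:\cC\to\cD$ have a right adjoint $R$ and a left adjoint $L$.
The counit and the unit define the twist and the cotwist through the exact triangles
\begin{equation}\label{eq:triangles}
SR\to\Id_\cD\xrightarrow{\theta}T_S\to SR[1],\qquad C_S\to\Id_\cC\to RS\to C_S[1].
\end{equation}
The functor $S$ is {\em spherical} if $T_S$ and $C_S$ are equivalences.
In that case $R\cong LT_S[-1]\cong C_SL[1]$ by \cite[Theorem 5.1]{AL2}.
From now on we write
\[
T=T_S,\qquad K=C_S[2],
\]
and $G$ denotes a split-generator of $\cD$.

\begin{lem}\label{lem:sph}
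Let $S$ be spherical, $X\in\cD$ and $Y\in\cC$.
\begin{itemize}
\item[(1)] $TS\cong SK$ and $RT\cong KR$.
\item[(2)] $SY$ is a direct summand of $SRSY$, and $RX$ is a direct summand of $RSRX$.
Moreover $\cC_R=\gen{RG}$ and $\cD_S=\gen{SRG}$.
\item[(3)] $R(T^j\theta_X)=0$ for all $j\geq0$.
\item[(4)] If $RX=0$, then $X$ is both left and right orthogonal to $\cD_S$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is \cite[Lemma 2.9]{Kim}.
By the triangle identities, $SY\to SRSY$ is a split monomorphism and $RSRX\to RX$ is a split epimorphism.
This gives the summands in (2) and shows that $R\theta_X=0$, so (3) follows from (1).
Clearly $\cC_R=\gen{RG}$, and then $SY\in\gen{SRSY}\subset\gen{SRG}$.
Part (4) holds because $RX=0$ implies $LX=0$.
\end{proof}

\section{Entropy of twist and cotwist functors}\label{sec3}

We treat the twist and the cotwist together.
In the next two lemmas, $\Phi$ is an exact endofunctor of a triangulated category $\cT=\gen{G}$, and $\cA$ is a thick subcategory with $\Phi\cA\subset\cA$.
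We assume given a morphism $u:G\to\Phi G$ or $u:\Phi G\to G$ whose cone lies in $\cA$.
Let $\pi:\cT\to\cT/\cA$ be the quotient functor and put $b_n=\delta_t(G,\Phi^nG)$.

\subsection{Lower bound}

\begin{lem}\label{lem:lower}
If $h_t(\Id_{\cT/\cA})=0$, or if $\cT$ is bounded and $\cA\neq\cT$, then $b_n\gtrsim1$.
\end{lem}

\begin{proof}
Composing the morphisms $\Phi^iu$ gives a morphism $u_n$ between $G$ and $\Phi^nG$ whose cone lies in $\cA$.
Thus $\pi\Phi^nG\cong\pi G$, and in the first case $b_n\geq\delta_t(\pi G,\pi G)=1$.

In the second case $u_n\neq0$, since otherwise a shift of $G$ would be a summand of $\Cone(u_n)\in\cA$.
Choose $w$ with $\Hom(G,G[m])=0$ for $|m|>w$.
If all components $G[m_i]$ of a cone decomposition of $\Phi^nG\oplus F'$ had $|m_i|>w$, there would be no nonzero morphism between $G$ and $\Phi^nG$ in either direction.
Hence $b_n\geq e^{-w|t|}$.
\end{proof}

\subsection{Upper bound}

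The first part of the next lemma is the telescoping estimate of \cite{Ouc} and \cite{Kim}.
The second part removes the sum.

\begin{lem}\label{lem:upper}
Let $a_n\geq0$ be a sequence such that $\delta_t(G,\Phi^nX)\lesssim a_n$ for each $X\in\cA$.
\begin{itemize}
\item[(1)] $b_n\lesssim1+\sum_{i=1}^na_i$.
\item[(2)] If $h_t(\Id_{\cT/\cA})=-\infty$, then $b_n\lesssim a_n$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Applying $\Phi^n$ to the triangle containing $u$ gives $b_{n+1}\leq b_n+Ma_n$ for a constant $M$.

(2) Suppose not.
For each $k$ choose $n_k$ with $b_{n_k}>ka_{n_k}$, and set
\[
\mu(X)=\limsup_{k\to\infty}\frac{\delta_t(G,\Phi^{n_k}X)}{b_{n_k}}\leq\delta_t(G,X).
\]
This is a $t$-seminorm on $\cT$ which vanishes on $\cA$ and has $\mu(G)=1$.
It takes the same value on the source and the target of any morphism with cone in $\cA$.
An isomorphism in $\cT/\cA$ is a roof of two such morphisms, and every exact triangle of $\cT/\cA$ is isomorphic to the image of one in $\cT$.
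Therefore $\mu$ is also a $t$-seminorm on $\cT/\cA$.
Now \eqref{eq:seminorm} gives $1\leq\delta_t(\pi G,\pi G)=0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

Return to a spherical functor $S$ and put
\[
a_n=\delta_t(RG,K^nRG).
\]
By Lemma \ref{lem:sph}, $K$ preserves $\cC_R=\gen{RG}$, so $a_n$ computes $g_t$ and $p_t$.
The same sequence controls both $T$ on $\cD_S$ and $K$ on $\cC_R$, even when complexity is measured in the ambient categories.

\begin{lem}\label{lem:compare}
\begin{itemize}
\item[(1)] $a_n\leq\delta_t(G,T^nG)$, and $\delta_t(G,T^nX)\lesssim a_n$ for each $X\in\cD_S$.
\item[(2)] If $\cC=\gen{G'}$, then $a_n\lesssim\delta_t(G',K^nG')$, and $\delta_t(G',K^nY)\lesssim a_n$ for each $Y\in\cC_R$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $a_n=\delta_t(RG,RT^nG)\leq\delta_t(G,T^nG)$.
For $X\in\cD_S=\gen{SRG}$, the isomorphism $T^nS\cong SK^n$ and \eqref{eq:basic} give
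\[
\delta_t(G,T^nX)\leq\delta_t(G,SK^nRG)\,\delta_t(SRG,X)\lesssim a_n.
\]

(2) The object $K^nRG\cong RT^nG$ is a summand of $RSK^nRG$ by Lemma \ref{lem:sph} (2).
So \eqref{eq:basic} with $\Psi=RS$ gives
\[
a_n\leq\delta_t(RG,RSK^nRG)\lesssim\delta_t(G',K^nG').
\]
The last assertion is \eqref{eq:basic} with $\Psi=\Id$ and $E=RG$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Apply Lemmas \ref{lem:lower} and \ref{lem:upper} to $\Phi=T$, $\cA=\cD_S$ and $u=\theta_G$, using Lemma \ref{lem:compare} (1).
If $h_t(\Id_{\cD/\cD_S})=-\infty$, we get $\delta_t(G,T^nG)\asymp a_n$, so the two entropies of $T$ are $g_t$ and $p_t$.
If $h_t(\Id_{\cD/\cD_S})=0$, or if $\cD$ is bounded and $S$ is not dense, we get
\begin{equation}\label{eq:sandwich}
1+a_n\lesssim\delta_t(G,T^nG)\lesssim1+\sum_{i=1}^na_i.
\end{equation}
For every $g>\max\{g_t,0\}$ we have $a_n\lesssim e^{gn}$, so the right-hand side is $\lesssim e^{gn}$.
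Hence $h_t(T)=\max\{g_t,0\}$.

If $g_t<0$, both sides of \eqref{eq:sandwich} are $\asymp1$ and $\hp_t(T)=0$.
If $g_t\geq0$, the left-hand side gives $\hp_t(T)\geq p_t$.
For $p>p_t\geq0$ we have $a_n\lesssim n^pe^{ng_t}$.
So the right-hand side is $\lesssim n^pe^{ng_t}$ if $g_t>0$, and $\lesssim n^{p+1}$ if $g_t=0$.
This proves all assertions about $T$.

For the cotwist, use Lemma \ref{lem:compare} (2) and repeat the argument with $\Phi=C_S$, $\cA=\cC_R$, the morphism $C_SG'\to G'$ of \eqref{eq:triangles}, and the sequence $e^{-2nt}a_n$.
Finally $g_0\geq0$, because $K^nRG\neq0$ for all $n$.
This gives the assertions at $t=0$.
\end{proof}

\section{Linear growth in the critical case}\label{sec4}

Throughout this section $\cD$ is indecomposable and of finite type.
It is then a Krull--Schmidt category.
If a split-generator is the direct sum of two objects with no morphisms of any degree between them, then one of the two is zero.

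\subsection{Nonlinear entropy functions}

On K3 surfaces, a gap between the upper and lower shifting numbers has been used to bound the polynomial entropy from below; see \cite[Proposition 4.2]{Wan} and the work of Fan cited in that paper.
We need the following general form of this idea.

\begin{lem}\label{lem:kink}
If an autoequivalence $\Phi$ of $\cD$ satisfies $h_t(\Phi)+h_{-t}(\Phi)>0$ for some $t$, then $\delta_0(G,\Phi^nG)\gtrsim n$.
\end{lem}

\begin{proof}
Choose $w\geq0$ with $\Hom(G,G[m])=0$ for $|m|>w$.
Let $k=\delta_0(G,\Phi^nG)$, and take a cone decomposition of some $X=\Phi^nG\oplus F'$ with components $G[m_1],\dots,G[m_k]$.

Suppose that the $m_i$ fall into two nonempty groups at distance more than $2w+1$ from each other.
Components from different groups have no morphisms of degree $j$ between them for $|j|\leq w+1$.
Induction along the decomposition, with $j=1$, shows that $X\cong X'\oplus X''$, where $X'$ and $X''$ are built from the components of the first and the second group respectively.
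By the Krull--Schmidt property, $\Phi^nG\cong Y'\oplus Y''$ for summands $Y'$ of $X'$ and $Y''$ of $X''$.
Morphisms of degree $j$ between $Y'$ and $Y''$ vanish for $|j|\leq w$ by the above.
They vanish for $|j|>w$ because $\Phi^n$ is fully faithful.
So $Y'=0$ or $Y''=0$, which contradicts the minimality of $k$.

Therefore $\max m_i-\min m_i\leq(2w+1)k$, and
\[
e^{n(h_t(\Phi)+h_{-t}(\Phi))}\leq\sum_ie^{m_it}\sum_ie^{-m_it}\leq k^2e^{(2w+1)|t|k}\leq e^{(2+(2w+1)|t|)k}.\qedhere
\]
\end{proof}

\subsection{Periodic cotwists}

Let $S:\cC\to\cD$ be spherical and not dense.
Fix $q\geq1$ and put $G_j=T^{qj}G$.
Composing the morphisms $T^i\theta_G$ gives a sequence
\[
G=G_0\to G_1\to G_2\to\cdots.
\]
Its arrows are killed by $R$.
The cone $Q_n$ of $G_0\to G_n$ lies in $\cD_S$, and the cone of $G_i\to G_{i+n}$ is $T^{qi}Q_n$.
Call an object $Y$ {\em $j$-good} if the map
\[
\Hom(Y,G_j)\to\varinjlim_i\Hom(Y,G_i)
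\]
is surjective.
This property passes to direct summands and to larger $j$.

\begin{lem}\label{lem:birth}
For $n\geq1$, the object $G_n$ is not $(n-1)$-good.
\end{lem}

\begin{proof}
Otherwise the class of the identity of $G_n$ comes from $\Hom(G_n,G_{n-1})$.
This means that $v=ve$, where $v:G_n\to G_N$ is the transition map for some $N\geq n$ and $e$ is an endomorphism of $G_n$ factoring through $G_{n-1}\to G_n$.
By Fitting's lemma, $G_n=Y'\oplus Y''$ with $e$ invertible on $Y'$ and nilpotent on $Y''$.
Since $Re=0$, we have $RY'=0$.
Since $v=ve^k$ for all $k$, the map $v$ vanishes on $Y''$, so $Y''$ is a summand of $\Cone(v)[-1]\in\cD_S$.
By Lemma \ref{lem:sph} (4) and indecomposability, $Y'=0$ or $Y''=0$.
In the first case $S$ is dense, and in the second $R=0$.
Both are excluded.
\end{proof}

Call a function $f:\mathbb{Z}_{\geq0}\to\mathbb{Z}_{\geq0}$ {\em eventually minimal} if $f(i)=\min f$ for all large $i$.

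\begin{prop}\label{prop:linear}
Suppose that $\cD_S=\gen{E}$ with $T^qE\cong E$, and that $i\mapsto\dim\Hom^*(G,T^{qi}X)$ is eventually minimal for each $X\in\cD_S$.
Then $\delta_t(G,T^nG)\gtrsim n$ for every $t$.
\end{prop}

\begin{proof}
By submultiplicativity and Lemma \ref{lem:lower}, it suffices to bound $\delta_t(G,G_n)$ from below by a positive multiple of $n$ for large $n$.

Put $V_j=\Hom^*(G,G_j)$.
Since $T^qE\cong E$, all the objects $T^{qi}Q_1$ are summands of objects built from one fixed finite list of shifts of $E$.
Hence all $V_j$ are concentrated in a fixed range of degrees $[-w,w]$.
Let $r(i,j)$ be the rank of $V_i\to V_j$, and put
\[
\psi(i,j)=\dim\Hom^*(G,T^{qi}Q_{j-i})=\dim V_i+\dim V_j-2r(i,j).
\]
Let $\psi_n$ be the minimum of $\psi(i,i+n)$ over $i\geq0$.
By assumption it is attained for all large $i$.

(Case 1)
Suppose that $\psi_{N+1}>\psi_N$ for all $N\geq0$.
Then $\psi(0,n)\geq\psi_n\geq n$, so $\dim V_n\geq n-\dim V_0$.
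Since $\epsilon_t(G,G_n)\geq e^{-w|t|}\dim V_n$, the claim follows from \eqref{eq:seminorm}.

(Case 2)
Suppose that $\psi_{N+1}\leq\psi_N$ for some $N$.
For all large $j$ we have
\begin{align*}
2(\psi_{N+1}-\psi_N)
&=\psi(j-1,j+N)-\psi(j,j+N)\\
&\qquad+\psi(j-N-1,j)-\psi(j-N-1,j-1)\\
&=2\bigl(r(j,j+N)-r(j-1,j+N)\bigr)\\
&\qquad+2\bigl(r(j-N-1,j-1)-r(j-N-1,j)\bigr).
\end{align*}
Both differences of ranks are nonnegative, so both vanish.
By the first, $V_{j-1}$ and $V_j$ have the same image in $V_{j+N}$, and hence in $V_\infty=\varinjlim V_i$.
By the second, for large $i$ an element of $V_i$ which vanishes in $V_{i+N+1}$ already vanishes in $V_{i+N}$.
Using these facts repeatedly, we find $J$ such that for all $j\geq J$
\begin{equation}\label{eq:stable}
V_j\to V_\infty\text{ is surjective, and its kernel maps to zero in }V_{j+N}.
\end{equation}
We may assume $N\geq1$ in \eqref{eq:stable}.

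Let $Y'\to Y\to G[m]\to Y'[1]$ be an exact triangle in which $Y'$ is $j$-good, with $j\geq J$.
We claim that $Y$ is $(j+N)$-good, and even $j$-good if $|m|>w+1$.
Consider the exact sequences
\[
\Hom(G[m],G_i)\to\Hom(Y,G_i)\to\Hom(Y',G_i)\xrightarrow{\partial}\Hom(G[m-1],G_i)
\]
and their colimit over $i$.
Given $y\in\varinjlim\Hom(Y,G_i)$, represent its restriction to $Y'$ by $y'\in\Hom(Y',G_j)$.
Then $\partial y'$ vanishes in the colimit, and hence at stage $j+N$ by \eqref{eq:stable}.
If $|m|>w+1$, it is zero at stage $j$ for degree reasons.
At the stage in question, $y'$ lifts to a morphism from $Y$.
The class of this lift differs from $y$ by an element of $\varinjlim\Hom(G[m],G_i)$, which comes from stage $j$ by \eqref{eq:stable}.
This proves the claim.

Now take a cone decomposition of some $G_n\oplus F'$ with components $G[m_i]$, and let $\ell$ be the number of $i$ with $|m_i|\leq w+1$.
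The zero object is $J$-good, so the claim shows that $G_n$ is $(J+\ell N)$-good.
Lemma \ref{lem:birth} gives $J+\ell N\geq n$.
Hence $\delta_t(G,G_n)\geq e^{-(w+1)|t|}(n-J)/N$.
\end{proof}

In characteristic zero, the second hypothesis of Proposition \ref{prop:linear} follows from the first after enlarging $q$.
It is essential that one exponent works for all $X$.

\begin{lem}\label{lem:SML}
Suppose that $\FF$ has characteristic zero.
Let $\Phi$ be an autoequivalence of $\cD$ given on the dg enhancement, and suppose that $\Phi E\cong E$.
Then there is $q\geq1$ such that $i\mapsto\dim\Hom^*(G,\Phi^{qi}X)$ is eventually minimal for every $X\in\gen{E}$.
\end{lem}

\begin{proof}
We use minimal models and twisted complexes as in \cite[Chapter I]{Sei1}.
Give $A=\Hom^*(E,E)$ its minimal $A_\infty$-structure, and $M=\Hom^*(G,E)$ its minimal $A_\infty$-module structure.
Both are finite dimensional.
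The triangulated subcategory generated by $E$ is the category of twisted complexes over $A$, and on it $\Phi$ is induced by an $A_\infty$-automorphism $\phi=(\phi_1,\phi_2,\dots)$ of $A$.
This subcategory contains $X\oplus X[1]$ by \cite[Lemma 2.2]{Tho}, so we may assume that it contains $X$.

Thus $X=(W,\alpha)$, where $W$ is a finite dimensional graded vector space and $\alpha\in\mathrm{End}(W)\otimes A$ is strictly triangular.
Then
\[
\Phi^iX\cong(W,\alpha_i),\qquad\alpha_i=\sum_{1\leq k\leq\dim W}(\phi^i)_k(\alpha,\dots,\alpha).
\]
The space $\Hom^*(G,\Phi^iX)$ is the cohomology of $W\otimes M$ for a differential $\partial_i$ whose matrix entries are fixed polynomials in the coordinates of $\alpha_i$.

View $\phi$ as an automorphism of the bar coalgebra of $A$.
It preserves the finite dimensional subspace $\bigoplus_{1\leq k\leq\dim W}A[1]^{\otimes k}$, and is block triangular on it with diagonal blocks $\phi_1^{\otimes k}$.
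So its eigenvalues lie in the subgroup $\Gamma\subset\overline{\FF}^\times$ generated by the finitely many eigenvalues of $\phi_1$.
Let $q$ be the order of the torsion subgroup of $\Gamma$.
It does not depend on $X$, and the group $\Gamma^q$ of $q$-th powers is torsion free.

By the Jordan normal form, the matrix entries of $\phi^{qi}$ on this subspace are finite sums
\[
\sum_{\lambda\in\Gamma^q}P_\lambda(i)\lambda^i
\]
with polynomials $P_\lambda$.
Such functions of $i$ form a ring, so every minor of $\partial_{qi}$ has this form too.
By the Skolem--Mahler--Lech theorem \cite{Lec}, a function of this form with infinitely many zeros vanishes on an arithmetic progression.
Since no ratio of two distinct $\lambda$ is a root of unity, it then vanishes identically.
Apply this to a minor of the largest size which is not identically zero.
It follows that the rank of $\partial_{qi}$ is maximal for all but finitely many $i$.
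\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1)
Take $0\neq X\in\cD_S$.
Since $\Hom^*(G,T^nX)\neq0$, we have $\epsilon_t(G,T^nX)\,\epsilon_{-t}(G,T^nX)\geq1$.
By \eqref{eq:seminorm} and Lemma \ref{lem:compare} (1), this gives $g_t+g_{-t}\geq0$.
So if $g_t\neq0$, one of $g_t,g_{-t}$ is positive, and $h_t(T)+h_{-t}(T)>0$ by Theorem \ref{thm:A}.
Now apply Lemma \ref{lem:kink}, and Theorem \ref{thm:B} for the upper bound on $\hp_0(T)$.

(2)
The object $E=SF$ split-generates $\cD_S$, and $T^qE\cong E[s]$.
The $t$-seminorm $\epsilon_t(G,S(-))$ is positive on each $K^jF$, so $\delta_t(F,K^jF)>0$ by \eqref{eq:seminorm}.
As $K^{qi+j}F\cong K^jF[si]$, we get $a_n\asymp e^{nst/q}$.
If $st\neq0$, the assertion is now \eqref{eq:sandwich}.
If $st=0$, then \eqref{eq:sandwich} gives the upper bound, and it remains to prove $\delta_t(G,T^nG)\gtrsim n$.
For $s\neq0$ and $t=0$ this is (1).
For $s=0$, apply Lemma \ref{lem:SML} to $\Phi=T^q$, and then Proposition \ref{prop:linear} with the resulting multiple of $q$.
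\end{proof}

\section{Application to Gromov--Yomdin type formula}\label{sec5}

For $\cD$ of finite type, the numerical Grothendieck group $\mathcal{N}(\cD)$ is the quotient of the Grothendieck group by the left kernel of the Euler form $\chi$.
Any exact functor with a right adjoint induces a map of these groups.
If $\mathcal{N}(\cD)$ has finite rank, then finitely many functionals $\chi(-,F)$ embed it into some $\mathbb{Z}^r$, so it is a lattice.
An autoequivalence $\Phi$ thus acts with determinant $\pm1$, and $\rho([\Phi])\geq1$.
When $\mathcal{N}(\cD)=0$ we set $\rho([\Phi])=1$.

\begin{proof}[Proof of Corollary \ref{cor:GY}]
Both $S$ and $R\cong LT_S[-1]$ have right adjoints, and \eqref{eq:triangles} gives
\[
[T_S]=1-[S][R],\qquad[C_S]=1-[R][S].
\]
The maps $[S][R]$ and $[R][S]$ have the same nonzero eigenvalues.
So $[T_S]$ and $[C_S]$ have the same eigenvalues other than $1$.
As both spectral radii are at least $1$, they are equal.
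By Theorem \ref{thm:A}, $h_0(T_S)=h_0(C_S)$ as well.
\end{proof}

\section{Examples}\label{sec6}

\subsection{Spherical objects and $\mathbb{P}$-objects}

To apply our theorems we must decide whether $S$ is dense.
Call a morphism an {\em $E$-ghost} if $\Hom^*(E,-)$ sends it to zero.
Let $B$ be a smooth dg algebra and $G$ a split-generator of its perfect derived category.
Since the diagonal bimodule is perfect, there is $\ell$ such that every dg module is a summand of an object built in $\ell$ steps from direct sums of shifts of $G$.
By the ghost lemma (see \cite[Lemma 4.11]{Rou}),
\begin{equation}\label{eq:ghost}
\text{every composite of $\ell$ $G$-ghosts in the derived category $D(B)$ is zero.}
\end{equation}

\begin{lem}\label{lem:ghost}
Let $E$ be an object of a triangulated category and $A=\Hom^*(E,E)$.
Suppose that $A^0$ is a field and that $1,h,\dots,h^m$ is a basis of $A$ as a right $A^0$-module, where $m\geq1$ and $\deg h>0$.
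Then $\gen{E}$ contains nonzero composites of arbitrarily many $E$-ghosts.
\end{lem}

\begin{proof}
Write $H=\Hom^*(E,-)$ and take dimensions over $A^0$.
The triangulated subcategory generated by $E$ has a bounded t-structure whose heart is of finite length with unique simple object $E$; see \cite[1.3.13, 1.3.14]{BBD}.
The total length $\lambda(X)$ of the cohomology objects of $X$ is a $0$-seminorm.

We construct objects $F_n$ with $\lambda(F_n)=n+1$ and $\dim H(F_n)\leq m+1$, starting from $F_0=E$.
Suppose that $H(F_n)$ vanishes in negative degrees, is $A^0$ in degree zero, and is $(A/h^iA)[-k]$ in positive degrees, with $k\geq1$ and $1\leq i\leq m$.
Suppose also that the cohomology objects of $F_n$ lie in degrees less than $k$.
Let $F_{n+1}$ be the cone of the morphism $E[-k]\to F_n$ which generates the positive part of $H(F_n)$.
This morphism is zero on cohomology objects, so $\lambda(F_{n+1})=\lambda(F_n)+1$.
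Moreover $H(F_{n+1})$ is an extension of $(h^iA)[1-k]$ by $A^0$.
So $F_{n+1}$ satisfies the same assumptions, with $m+1-i$ in place of $i$ and $k-1+i\deg h\geq k$ in place of $k$.

For an object $X$, a homogeneous basis of $H(X)$ defines a morphism to $X$ from a sum of $\dim H(X)$ shifts of $E$.
The map from $X$ to its cone $X'$ is an $E$-ghost, and $\dim H(X')=m\dim H(X)$.
Repeat this $\ell$ times.
If the resulting composite of ghosts is zero, then $X$ is a summand of an object built from at most $\ell m^\ell\dim H(X)$ shifts of $E$, and this number bounds $\lambda(X)$.
That is impossible for $X=F_n$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:objects}]
Let $E$ be the given object.
Then $\Hom^*(E,E)$ is $\FF[h]/(h^2)$ with $\deg h=d$ \cite{ST}, or $\FF[h]/(h^{d+1})$ with $\deg h=2$ \cite{HT}.
In both cases $T$ is the twist along a spherical functor $S$ with $\cD_S=\gen{E}$ and $C_S[2]\cong[s]$; see \cite{Seg} and \cite[Sections 5.1 and 5.2]{Kim}.

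By the Krull--Schmidt property, $\cD$ is a finite direct sum of indecomposable categories.
One of them, say $\cD_1$, contains $E$, and $T$ fixes the objects of the others.
Suppose that $\cD_1=\gen{E}$.
Then $\cD$ has a split-generator $G$ which is the sum of $E$ and an object of the other factors.
All $E$-ghosts in $\gen{E}$ are $G$-ghosts, so Lemma \ref{lem:ghost} contradicts \eqref{eq:ghost}.
Hence $S:\cC\to\cD_1$ is not dense, and for $s\neq0$ the assertion follows from Theorem \ref{thm:C} (2).

If $s=0$, then $E$ is $1$-spherical.
By \cite{KYZ}, $\gen{E}$ is the bounded derived category of finite dimensional nilpotent $\FF[x]$-modules, with $E$ the simple module.
Since $TE\cong E$, the twist preserves the heart and lengths in it.
There is only one indecomposable module of each length, so $TX\cong X$ for all $X\in\gen{E}$.
Thus Proposition \ref{prop:linear} applies with $q=1$ over any field, and \eqref{eq:sandwich} gives the matching upper bound.
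\end{proof}

\begin{rmk}
The method also covers the $\mathbb{P}^m$-functors $S:\cC\to\cD$ of Addington \cite{Add}, for which $RS\cong\Id\oplus H\oplus\cdots\oplus H^m$.
Their twist $P$ receives a morphism from $\Id$ with cones in $\cD_S$, and $PS\cong SK$ for $K=H^{m+1}[2]$.
Let $\cC=\gen{G'}$ and $a_n=\delta_t(G',K^nG')$.
By \eqref{eq:basic}, $\delta_t(G,P^nX)\lesssim a_n$ for $X\in\cD_S$, and $a_n\leq\delta_t(G',RP^nSG')\lesssim\delta_t(G,P^nG)$.
So the assertions about $T_S$ in Theorems \ref{thm:A} and \ref{thm:B} hold for $P$, with $g_t$ and $p_t$ the entropies of $H^{m+1}[2]$.
\end{rmk}

\subsection{Orthogonally spherical objects}

Let $X,Z$ be smooth complex projective varieties with $d=\dim X-\dim Z>0$.
An orthogonally spherical object on $Z\times X$ defines a spherical Fourier--Mukai functor $D^b(Z)\to D^b(X)$ with cotwist $-\otimes\cL[-1-d]$ for a line bundle $\cL$; see \cite{AL1} and \cite[Theorem 5.10]{Kim}.
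The next result removes the orthogonality assumption from \cite[Proposition 5.11]{Kim}.

\begin{prop}\label{prop:orth}
Let $S:D^b(Z)\to D^b(X)$ be a spherical Fourier--Mukai functor with $C_S\cong-\otimes\cL[-1-d]$ for some $d\geq1$.
Then $S$ is not dense, and $h_t(T_S)=\max\{0,(1-d)t\}$ for all $t$.
\end{prop}

\begin{proof}
We have $h_t(C_S[2])=(1-d)t$ by \cite[Lemma 2.14]{DHKK}.
This is less than $2t$ for $t>0$, so Theorem \ref{thm:A} shows that $R$ is dense and $g_t=(1-d)t$.
It remains to show that $S$ is not dense.

Extend all functors to quasi-coherent complexes by means of their kernels.
Let $\mathcal{K}_Z$ be the sheaf of rational functions and $E=S\mathcal{K}_Z$.
The category $\gen{\mathcal{K}_Z}$ is the bounded derived category of the field $\mathbb{C}(Z)$, and \eqref{eq:triangles} gives $RE\cong\mathcal{K}_Z\oplus\mathcal{K}_Z[-d]$.
So Lemma \ref{lem:ghost} applies to $E$ with $m=1$.
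If $f$ is an $E$-ghost in $\gen{E}$, then $Rf$ is a $\mathcal{K}_Z$-ghost in $\gen{\mathcal{K}_Z}$, hence zero.
Thus $f$ is an $SG'$-ghost, where $G'$ is a split-generator of $D^b(Z)$.
Since $X$ is smooth, \eqref{eq:ghost} shows that $SG'$ cannot split-generate $D^b(X)$.
\end{proof}

\subsection{The kernel condition}

If $\Ker SR\neq0$, then $\Ker R\neq0$ and $S$ is not dense, by Lemma \ref{lem:sph}.
The converse fails, even in the range where it affects the entropy.

\begin{prop}\label{prop:kernel}
There is a spherical functor between categories of finite type such that $R$ is dense, $\Ker SR=0$, $h_t(C_S[2])=-t$ and $h_t(T_S)=\max\{0,-t\}$.
\end{prop}

\begin{proof}
Let $Z$ be a complex elliptic curve and $\cL\in\mathrm{Pic}^0(Z)$ an element of infinite order.
Let $i:W\to X$ be the zero section of the line bundle $N=\cO(-2)\boxtimes\cL$ on $W=\mathbb{P}^1\times Z$.
Put $S_k=i_*(\cO(k)\boxtimes-):D^b(Z)\to D^b(X)$.
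Since $\omega_X|_W$ is pulled back from $Z$, the functor $S=S_{-1}$ is spherical \cite{Hor},\cite{AL1}.
From $i^!i_*V\cong V\oplus V\otimes N[-1]$ we find
\[
K\cong-\otimes\cL[-1],\qquad RS_0F\cong F^{\oplus2},\qquad\Hom^*(\cO_W,SF)\cong H^*(Z,F\otimes\cL)^{\oplus2}[-2].
\]
The same formula and $H^*(Z,\cL)=0$ show that $S_0:\gen{\cO_Z}\to\gen{\cO_W}$ is an equivalence.

Let $\cD$ be the thick subcategory generated by $\cO_W$ and the image of $S$.
It is of finite type, and $S:D^b(Z)\to\cD$ is spherical with $h_t(C_S[2])=-t$.
As in the previous proof, $R$ is dense.

Let $\pi:\cD\to\cD/\cD_S$ be the quotient functor.
By Lemma \ref{lem:sph} (3), the cohomological functor $\varinjlim_n\Hom^*(-,T^nF)$ vanishes on $\cD_S$.
Since the cone of $F\to T^nF$ lies in $\cD_S$, this functor is $\Hom^*(\pi(-),\pi F)$; this is the localization along a natural transformation of \cite{Sei2}.
The cone of $T^n\cO_W\to T^{n+1}\cO_W$ is a shift of $S(\cL^n)^{\oplus2}$.
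It is killed by $\Hom^*(\cO_W,-)$ for $n\geq0$, because $H^*(Z,\cL^{n+1})=0$.
Hence $\pi$ is fully faithful on $\gen{\cO_W}$.
In particular $S$ is not dense, and Theorem \ref{thm:A} gives $h_t(T_S)=\max\{0,-t\}$.

Finally let $F\in\cD$ satisfy $SRF=0$, so that $RF=0$.
Since $\pi\cO_W$ split-generates the quotient, $\pi F$ is a summand of $\pi F'$ for some $F'\in\gen{\cO_W}$.
By Lemma \ref{lem:sph} (4), $\pi$ is bijective on morphisms from and to $F$.
So $F$ is a summand of $F'$, and $F\cong S_0F''$ for some $F''$.
Now $0=RF\cong F''^{\oplus2}$ gives $F=0$.
\end{proof}

\begin{rmk}\label{rmk:unbounded}
Boundedness is needed in the second half of Theorem \ref{thm:A}.
Let $S$ be the derived pullback from $\mathbb{A}^1$ to $Y=\mathrm{Spec}\,\FF[x]/(x^2)$, with target $\cD=D^b(\mathrm{Coh}\,Y)$.
Then $\cD_S$ consists of the perfect complexes, so $S$ is not dense.
But $T_S\cong[2]$ has negative entropy for $t<0$.
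Adding to $\cD$ a nonzero direct factor on which $[2]\cong\Id$ makes $\Ker SR$ nonzero and does not change $h_t(T_S)$ for $t\neq0$.
So the second assertion of Theorem \ref{thm:kim} also needs a condition such as boundedness.
\end{rmk}

\subsection{Prescribed polynomial entropies}

Consider the derived categories of $\mathbb{Z}$-graded vector spaces and of $\mathbb{Z}$-graded $\FF[x]$-modules, where $x$ has weight $1$.
Write $M(n)_j=M_{j+n}$, and let $S$ be the functor which makes $x$ act by zero.
The Koszul resolution gives
\[
RM=\Cone(x:M\to M(1))[-1],\qquad T\cong(1),\qquad K\cong(1).
\]
Let $U$ be a graded vector space with $U(\pm1)\in\gen{U}$, and $M$ a graded module with $RM\in\gen{U}$.
Then $S$ restricts to a spherical functor $\gen{U}\to\gen{SU\oplus M}$ between bounded categories.
Its right adjoint is dense, since $U$ is a summand of $RSU$.
We say that a spherical functor has {\em type} $(p,p')$ if, at $t=0$, the complexities of the iterates of its cotwist and twist are $\asymp n^p$ and $\asymp n^{p'}$.

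\begin{proof}[Proof of Proposition \ref{prop:range}]
(Step 1)
Take $U$ with $\dim U_j=\lceil(1+|j|)^p\rceil$.
Then $U(n)$ is a summand of the sum of $\lceil(1+|n|)^p\rceil$ copies of $U$.
The dimension of the weight zero part of the cohomology is a $0$-seminorm $\mu$, and $\mu(U(n))=\dim U_n$.
Hence $\delta_0(U,U(n))\asymp n^p$.
For $M=0$ the functor $S$ is dense, and we get type $(p,p)$.
Now let $M$ be the free module on $\bigoplus_{j\geq0}U_j$.
Then $\mu(M(n))\asymp n^{p+1}$, so \eqref{eq:seminorm} and \eqref{eq:sandwich} give type $(p,p+1)$.

(Step 2)
We construct type $(0,r)$ for $0<r<1$.
Let $U$ have countably infinite dimension in each weight, so that $U(1)\cong U$.
Put $f(j)=\mathrm{sgn}(j)|j|^r$, and call $f(b)-f(a)$ the {\em size} of the interval $[a,b)$.
Each $[j,j+1)$ has size at most $1$.
Let $I[a,b)$ be the cyclic module which is nonzero exactly in the weights $a\leq j<b$.
Let $M$ be the sum of countably many copies of $I[0,\infty)$ and of each $I[a,b)$ of size at most $1$.
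Then $SU$ is a summand of $M$, so $M$ is a split-generator.

Since $|f(j)-f(j-n)|\leq2n^r$, the module $M(n)$ is a sum of copies of $I[-n,\infty)$ and of modules $I[a,b)$ of size at most $1+4n^r$.
An interval of size $\sigma$ can be cut greedily into at most $2\sigma+1$ intervals of size at most $1$.
So $M(n)$ has a filtration with $O(n^r)$ steps whose quotients are summands of $M$.
Thus $\delta_0(M,M(n))\lesssim n^r$.

Conversely, put $\ell=\lfloor n^r/2\rfloor$ and choose $-n=j_0<j_1<\cdots<j_\ell\leq0$ with $1<f(j_i)-f(j_{i-1})\leq2$.
Multiplication by the appropriate power of $x$ is zero as a map $M_{j_{i-1}}\to M_{j_i}$.
By induction, the map $H^*(Y)_{j_0}\to H^*(Y)_{j_\ell}$ is zero whenever $Y$ is built from at most $\ell$ shifts of $M$.
It is nonzero for the summand $I[-n,\infty)$ of $M(n)$.
Hence $\delta_0(M,M(n))>\ell$.

(Step 3)
The type of a direct sum of two spherical functors is the componentwise maximum of their types.
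To obtain $(p,p')$, add $(p,p)$ to $(p'-1,p')$ if $p'\geq1$, and to $(0,p')$ if $0<p'<1$.
The case $p'=0$ is covered by Step 1.
\end{proof}

\begin{rmk}\label{rmk:sublinear}
The target in Step 2 is indecomposable.
Indeed, the simple modules are linked by extensions, so they lie in one factor of any decomposition.
Then $x$ acts invertibly on the component of $M$ in the other factor, and this component is zero because $\bigcap_nx^nM=0$.
Also $K$ fixes the split-generator $U$, and $S$ is not dense since $x$ is not nilpotent on $M$.
So Theorem \ref{thm:C} (2) does not extend from categories of finite type to bounded categories.
\end{rmk}

\begin{thebibliography}{BCJKL}

\bibitem[Add]{Add} N. Addington, {\em New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. 3 (2016), 223--260.

\bibitem[AL1]{AL1} R. Anno, T. Logvinenko, {\em Orthogonally spherical objects and spherical fibrations}, Adv. Math. 286 (2016), 338--386.

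\bibitem[AL2]{AL2} R. Anno, T. Logvinenko, {\em Spherical DG-functors}, J. Eur. Math. Soc. 19 (2017), 2577--2656.

\bibitem[BCJKL]{BCJKL} H. Bae, D. Choa, W. Jeong, D. Karabas, S. Lee, {\em On categorical entropy from the viewpoint of symplectic topology}, arXiv:2203.12205.

\bibitem[BK]{BK} F. Barbacovi, J. Kim, {\em Entropy of the composition of two spherical twists}, arXiv:2107.06079.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Cib]{Cib} T. Ciborski, {\em Entropy and polynomial entropy of twist functors over gentle algebras of finite global dimension}, arXiv:2612.20383.

\bibitem[DHKK]{DHKK} G. Dimitrov, F. Haiden, L. Katzarkov, M. Kontsevich, {\em Dynamical systems and categories}, Contemp. Math. 621 (2014), 133--170.

\bibitem[Fan]{Fan} Y.-W. Fan, {\em On entropy of $\mathbb{P}$-twists}, arXiv:1801.10485.

\bibitem[FFO]{FFO} Y.-W. Fan, L. Fu, G. Ouchi, {\em Categorical polynomial entropy}, Adv. Math. 383 (2021), 107655.

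\bibitem[Hor]{Hor} R. P. Horja, {\em Derived category automorphisms from mirror symmetry}, Duke Math. J. 127 (2005), 1--34.

\bibitem[HT]{HT} D. Huybrechts, R. Thomas, {\em $\mathbb{P}$-objects and autoequivalences of derived categories}, Math. Res. Lett. 13 (2006), 87--98.

\bibitem[KYZ]{KYZ} B. Keller, D. Yang, G. Zhou, {\em The Hall algebra of a spherical object}, J. Lond. Math. Soc. 80 (2009), 771--784.

\bibitem[KT]{KT} K. Kikuta, A. Takahashi, {\em On the categorical entropy and the topological entropy}, Int. Math. Res. Not. (2019), 457--469.

\bibitem[Kim]{Kim} J. Kim, {\em Computation of categorical entropy via spherical functors}, arXiv:2102.08590.

\bibitem[KP]{KP} A. Kuznetsov, A. Perry, {\em Serre functors and dimensions of residual categories}, arXiv:2109.02026.

\bibitem[Lec]{Lec} C. Lech, {\em A note on recurring series}, Ark. Mat. 2 (1953), 417--421.

\bibitem[Ouc]{Ouc} G. Ouchi, {\em On entropy of spherical twists}, with an appendix by A. Bayer, Proc. Amer. Math. Soc. 148 (2020), 1003--1014.

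\bibitem[Rou]{Rou} R. Rouquier, {\em Dimensions of triangulated categories}, J. K-Theory 1 (2008), 193--256.

\bibitem[Seg]{Seg} E. Segal, {\em All autoequivalences are spherical twists}, Int. Math. Res. Not. (2018), 3137--3154.

\bibitem[Sei1]{Sei1} P. Seidel, {\em Fukaya categories and Picard--Lefschetz theory}, European Mathematical Society, 2008.

\bibitem[Sei2]{Sei2} P. Seidel, {\em $A_\infty$-subalgebras and natural transformations}, Homology Homotopy Appl. 10 (2008), 83--114.

\bibitem[ST]{ST} P. Seidel, R. Thomas, {\em Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001), 37--108.

\bibitem[Tho]{Tho} R. W. Thomason, {\em The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.

\bibitem[Wan]{Wan} Z. Wang, {\em Shifting numbers of positive products of spherical twists on K3 surfaces}, arXiv:2612.18526.

\end{thebibliography}

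\end{document}
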